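\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf Scalar CFTs with $S_N$ Symmetry Beyond the Large $N$ Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $1/N$ expansion, at fixed dimension $D$, of the scalar CFTs with $S_N\otimes Z_2$ and $S_N$ symmetry whose large $N$ limits were studied by Rong and Su. They are $N$ copies of the Ising or Lee-Yang CFT, with the sum of the order parameters constrained to vanish. We express the $1/N$ corrections to the low lying spectrum through the data of one copy, several of them in closed form. At one of the two $S_N\otimes Z_2$ fixed points, all correlators of a single copy agree with those of the long-range Ising model through order $1/N^2$. In two dimensions the two fixed points are not real at large $N$. They form a complex conjugate pair, whose leading singlet has dimension $1\pm i\kappa/\sqrt N+\cO(1/N)$, and we find $\kappa=1.136\ldots$ exactly. The results are checked against the two loop $\epsilon$-expansion.
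\end{abstract}

\tableofcontents

\section{Introduction}

Most of what is known analytically about critical scalar field theories comes from the $\epsilon$-expansion and the large $N$ expansion \cite{reviews}. The second method works at fixed dimension $D$, and it is usually organised around a free theory. Models with permutation symmetry are different, because they remain strongly interacting at $N=\infty$.

We consider two such models. In both, the scalars $\phi^i$ form the $n=N-1$ dimensional representation of $S_N$, which has a symmetric invariant tensor $d_{ijk}$. The first is the ``restricted Potts'', or hypertetrahedral, model \cite{ZW},
\be\label{restricted}
\mathcal L=\frac12(\partial\phi^i)^2+\frac{g_1}{8}d_{ijm}d_{klm}\phi^i\phi^j\phi^k\phi^l+\frac{g_2}{8}(\phi^i\phi^i)^2 .
\ee
In $D=4-\epsilon$ it has two fixed points, $P_1$ and $P_2$, with symmetry $S_N\otimes Z_2$. The second is the Potts field theory
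\be\label{potts}
\mathcal L=\frac12(\partial\phi^i)^2+\frac g6 d_{ijk}\phi^i\phi^j\phi^k ,
\ee
which at large $N$ has a fixed point at imaginary $g$ in $D=6-2\epsilon$.

Rong and Su \cite{RS} found, at two and three loops respectively, that the low lying dimensions of these models tend to combinations of Ising and Lee-Yang dimensions as $N\to\infty$. They saw the corresponding kinks in the three dimensional bootstrap, and left the $1/N$ corrections and a proper large $N$ calculation as open problems. Other work on \eqref{restricted} has used the $\epsilon$-expansion \cite{OS,SVZ}, whose general renormalization group functions are available at six loops \cite{BP}, or the numerical bootstrap \cite{Stergiou}. The closest result is due to Binder \cite{Binder}. Building on \cite{AE}, he developed the $1/N$ expansion of the \emph{cubic} fixed point, with Ising correlators as vertices. It does not cover $P_1$ or $P_2$. For instance, we will find that in $D=3$ the $1/N$ correction to $\Delta_\phi$ at $P_1$ is about $27$ times the cubic one.

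In section \ref{sec:largeN} we solve the two open problems. The missing ingredient is a Lagrange multiplier for the sum of the $N$ Ising spins. We obtain the large $N$ limit to all orders in $\epsilon$, and then the $1/N$ corrections at fixed $D$. They are listed in Table \ref{tab:main}.

In section \ref{sec:fixedD} we go one order further. We show that through order $1/N^2$ each copy inside $P_2$ is a critical long-range Ising model. This allows us to turn known long-range integrals \cite{BRRZ} into exponents of $P_1$ and $P_2$ in $D=3$. We then show that the picture of \cite{RS} changes in $D=2$. For all sufficiently large $N$, the points $P_1$ and $P_2$ have annihilated and moved to complex coupling.

All statements are about the $1/N$ expansion as an asymptotic series. We make the usual assumptions of this method: a single critical copy is a CFT, and logarithms exponentiate according to the renormalization group. Decimal numbers come from closed formulas evaluated on published data.

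\section{Large $N$ expansion of scalar theories}\label{sec:largeN}

\subsection{``Restricted Potts Model'' $\rightarrow$ constrained Ising models}

Choose $N$ vectors $e^\alpha_i$ with
\be
\sum_\alpha e^\alpha_i=0,\qquad \sum_\alpha e^\alpha_ie^\alpha_j=\delta_{ij},\qquad e^\alpha_ie^\beta_i=\delta^{\alpha\beta}-\frac1N ,
\ee
and normalise $d_{ijk}=\sum_\alpha e_i^\alpha e_j^\alpha e_k^\alpha$. The fields $\varphi_\alpha=e^\alpha_i\phi^i$ obey the single constraint $\sum_\alpha\varphi_\alpha=0$. Imposing it with a multiplier $\lambda$, we can rewrite \eqref{restricted} exactly as
\be\label{constrained}
\mathcal L=\sum_{\alpha=1}^N\Big[\frac12(\partial\varphi_\alpha)^2+\frac u{4!}\varphi_\alpha^4-\lambda\varphi_\alpha\Big]+\frac{v}{8N}\Big(\sum_\alpha\varphi_\alpha^2\Big)^2,
\ee
with $u=3g_1$ and $v=Ng_2-g_1$.

Let us first locate the fixed points. The propagator carries the index factor $\delta^{\alpha\beta}-1/N$. Expand a Feynman graph in these two terms, and draw each $v$ vertex as two $\varphi^2$ vertices joined by a line of weight $v/N$. Deleting all $k$ lines that carry a factor $1/N$ splits the graph into $m$ clusters, each with one index. A cluster without external legs gives a factor $N$. If $e$ clusters have external legs, the term is therefore proportional to
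\be
N^{m-e-k}=N^{1-e}\,N^{-\ell},\qquad \ell=k-m+1\geq0 .
\ee
Here $\ell$ is the number of loops in the graph whose vertices are the clusters. Since $u$ is renormalised by terms with $e=1$, and $v/N$ by terms with $e=2$, the beta functions are polynomials in $1/N$ at every order in $u$ and $v$. At one loop, absorbing $16\pi^2$ into the couplings,
\begin{align}
\beta_u&=-\epsilon u+3\Big(1-\frac2N\Big)u^2+\frac{12}{N}uv,\nonumber\\
\beta_v&=-\epsilon v+\Big(1+\frac7N\Big)v^2+2\Big(1-\frac1N\Big)uv+\frac{u^2}{N}.
\end{align}
At $N=\infty$ the zeros with $u\neq0$ are $P_1=(\epsilon/3,\epsilon/3)$ and $P_2=(\epsilon/3,0)$. The Jacobian has eigenvalues $\epsilon$ and $\pm\epsilon/3$, so each zero extends uniquely to a power series in $\epsilon$ and $1/N$.

At $N=\infty$ only trees of clusters survive. A tree with $e=1$ and more than one cluster contains a massless tadpole and vanishes. Hence $\beta_u$ is the Ising beta function to all orders. At $v=0$ a tree with $e=2$ is one particle reducible, so $\beta_v$ vanishes there to all orders. Thus $u$ tends to the Wilson-Fisher coupling at both fixed points. The point $P_2$ is obtained by tuning the relevant coupling $v$ away, and $P_1$ is the end of the flow that it generates.

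We now sum the same graphs in another order, performing the $\varphi_\alpha$ integrals first. At long distances each copy is an Ising CFT, with leading scalars $\sigma,\ve,\ve'$. The last term of \eqref{constrained} is equivalent to $-\rho\sum_\alpha\varphi_\alpha^2-2N\rho^2/v$. The copies induce a quadratic term for $\rho$ proportional to $Np^{2\Delta_\ve-D}$. Suppose that $\Delta_\ve<D/2$, as is the case in $D=3$ and $D=4-\epsilon$. Then this term dominates in the infrared, and $\rho$ becomes a second Lagrange multiplier \cite{Binder,GK}. Both fixed points thus take the form
\be\label{Z}
Z_N=\int\prod_r \mathcal D\lambda_r\;e^{NW[\lambda]},\qquad e^{W[\lambda]}=\Big\langle\exp\sum_r\int\lambda_rO_r\Big\rangle_0 ,
\ee
where $\langle\ \rangle_0$ refers to one copy, and the constrained operators are
\be
P_2:\ \{O_r\}=\{\sigma\},\qquad\quad P_1:\ \{O_r\}=\{\sigma,\ve\}.
\ee
The cubic fixed point has $\{O_r\}=\{\ve\}$. So even at $N=\infty$, $P_1$ differs from the cubic point, and $P_2$ differs from the decoupled Ising models. The operator $\sum_\alpha\sigma_\alpha$ is absent. It is replaced by the odd singlet $\lambda\sim d_{ijk}\phi^i\phi^j\phi^k$, of dimension $D-\Delta_\sigma$.

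To state the $1/N$ corrections, let $\mu=D/2$, $S_D=2\pi^\mu/\Gamma(\mu)$, and
\be\label{defs}
a(x)=\frac{\Gamma(\mu-x)}{\Gamma(x)},\qquad A(\Delta)=\frac{-1}{\pi^Da(\Delta)a(D-\Delta)},\qquad E(\Delta)=\frac{2\,a(\Delta/2)^2}{\Gamma(\mu)\,a(\Delta)},
\ee
\be\label{B}
B(\Delta;\Delta_1,\Delta_2)=-\frac{2\,a(D-\Delta)\,a\big(\frac{\Delta+\Delta_{12}}2\big)a\big(\frac{\Delta-\Delta_{12}}2\big)a\big(\frac{\Delta_1+\Delta_2-\Delta}2\big)a\big(\frac{\Delta_1+\Delta_2+\Delta-D}2\big)}{\Gamma(\mu)\,a(\Delta_1)\,a(\Delta_2)},
\ee
with $\Delta_{12}=\Delta_1-\Delta_2$. For unit normalised scalar primaries of one copy, and a unit vector $\hat e$, define
\be\label{I}
I(\Psi,O)=-\frac{S_D}{2}\int d^Dw\,\frac{\langle\Psi(\infty)O(\hat e)O(w)\Psi(0)\rangle_0}{|w-\hat e|^{2(D-\Delta_O)}} ,
\ee
where small balls are cut out and power divergences are dropped. Finally, in terms of the Ising OPE coefficients $C$, set
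\begin{align}
\gamma_\Psi&=A(\Delta_\sigma)I(\Psi,\sigma),& \gamma'_\Psi&=A(\Delta_\ve)I(\Psi,\ve),\nonumber\\
b_\Psi&=\tfrac12C_{\sigma\sigma\Psi}^2B(\Delta_\Psi;\Delta_\sigma,\Delta_\sigma),& b'_\Psi&=\tfrac12C_{\ve\ve\Psi}^2B(\Delta_\Psi;\Delta_\ve,\Delta_\ve),\label{coeffs}\\
h&=C_{\sigma\sigma\ve}^2B(\Delta_\sigma;\Delta_\sigma,\Delta_\ve),& t'&=C_{\sigma\sigma\ve}^2E(\Delta_\ve).\nonumber
\end{align}
The spectrum is given in Table \ref{tab:main}. The irreps are labelled as in \cite{RS}, with $\mathrm n\otimes \mathrm n=\mathrm S\oplus \mathrm A\oplus \mathrm n\oplus \mathrm T'$. The primed coefficients involve only $\rho$ lines. They belong to the cubic problem studied in \cite{Binder}, and we claim nothing new for them. The unprimed coefficients come from the constraint on the spins.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|l|}
\hline
Operator&$Z_2$&$P_2$&$P_1$\\ \hline
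$\phi\in$ n \ ($\Delta_\phi$)&$-$&$\Delta_\sigma+\gamma_\sigma/N$&$\Delta_\sigma+(\gamma_\sigma+\gamma'_\sigma)/N$\\ \hline
$\phi^2\in$ n \ ($\Delta_n$)&$+$&$\Delta_\ve+\gamma_\ve/N$&$\Delta_\ve+(\gamma_\ve+\gamma'_\ve)/N$\\ \hline
$\phi^2\in$ S \ ($\Delta_S$)&$+$&$\Delta_n+b_\ve/N$&$D-\Delta_n-(b_\ve+b'_\ve)/N$\\ \hline
$\phi^2\in$ T$'$ \ ($\Delta_{T'}$)&$+$&$2\Delta_\phi$&$2\Delta_\phi+t'/N$\\ \hline
$\phi^3\in$ S \ ($\Delta_\lambda$)&$-$&$D-\Delta_\phi$&$D-\Delta_\phi-h/N$\\ \hline
$\phi^4\in$ S, 1st&$+$&$2\Delta_S$&$2\Delta_S+q'/N$\\ \hline
$\phi^4\in$ S, 2nd&$+$&$\Delta_{\ve'}+(\gamma_{\ve'}+b_{\ve'})/N$&$\Delta_{\ve'}+(\gamma_{\ve'}+b_{\ve'}+\gamma'_{\ve'}+b'_{\ve'})/N$\\ \hline
\end{tabular}
\caption{Scaling dimensions up to $\cO(1/N^2)$. In each column $\Delta_\phi$, $\Delta_n$ and $\Delta_S$ are the corrected values at that fixed point. The constant $q'$ is the coefficient of $1/N$ in $\Delta_{\rho^2}-2\Delta_\rho$ at the cubic fixed point.}
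\label{tab:main}
\end{table}

\subsection{The spectrum of constrained CFTs}\label{sec:spectrum}

We derive Table \ref{tab:main} from \eqref{Z}, keeping the component CFT general. We use the diagrammatic method of \cite{Binder}, extended to several multipliers. Related formulas for double trace flows appear in \cite{GKP}.

Let $G_r=|x|^{-2\Delta_r}$ be the two point function of $O_r$. By the Fourier transform \eqref{FT}, the propagator of $\lambda_r$ is
\be\label{prop}
\mathcal P_r(x)=-\frac1NG_r^{-1}(x)=\frac{A(\Delta_r)}{N\,|x|^{2(D-\Delta_r)}} .
\ee
The vertices are $N$ times the connected correlators of one copy. A connected $k$ point function of the multipliers is therefore $\cO(N^{1-k})$. Tuning the relevant couplings to the fixed point removes power divergences and one point functions.

At fixed $\lambda$ the copies are independent. Write $\langle\ \rangle_\lambda$ for the expectation value of one copy in this background, and use a bar for the average over $\lambda$. Let $\Psi$ be a scalar primary which is not degenerate with another operator of the same quantum numbers. Its connected two point function is exactly
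\be\label{split}
\langle\Psi_\alpha\Psi_\beta\rangle^c=\delta_{\alpha\beta}\,\overline{\langle\Psi\Psi\rangle^c_\lambda}+\mathrm{Cov}\big(\langle\Psi\rangle_\lambda,\langle\Psi\rangle_\lambda\big).
\ee
We place the two operators at $0$ and $\infty$. A relative correction $-\gamma\int d|y|/|y|$ then means that the dimension is shifted by $\gamma$.

\paragraph{The n-channel.}
Only the first term of \eqref{split} survives the projection on n. Its $1/N$ correction is
\be\label{onevertex}
\frac12\sum_r\int d^Dy_1d^Dy_2\;\mathcal P_r(y_{12})\,\langle\Psi(\infty)O_r(y_1)O_r(y_2)\Psi(0)\rangle^c_0 .
\ee
Rotations and dilatations bring $y_1$ to $\hat e$, and leave a factor $S_D\int d|y_1|/|y_1|$. The disconnected parts of the four point function can be restored at no cost, since their integrals are either scaleless or, by \eqref{chain}, proportional to $a(0)=0$. Hence
\be\label{Dn}
\Delta_{\Psi\in \mathrm n}=\Delta_\Psi+\frac1N\sum_rA(\Delta_r)\,I(\Psi,O_r)+\cO(N^{-2}).
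\ee

\paragraph{The S-channel.}
The two point function of $N^{-1/2}\sum_\alpha\Psi_\alpha$ contains in addition $N$ times the covariance in \eqref{split}. If $\Psi$ is not one of the $O_r$, then $\langle\Psi\rangle_\lambda$ starts at second order in $\lambda$. The additional term is then
\be\label{Pi}
\Pi_\Psi=\frac1{2N}\sum_{r,s}\int\langle\Psi(\infty)O_r(y_1)O_s(y_2)\rangle_0\,G_r^{-1}(y_{13})\,G_s^{-1}(y_{24})\,\langle O_r(y_3)O_s(y_4)\Psi(0)\rangle_0 .
\ee
This integral involves only three point functions. It is done in Appendix \ref{app:bubble}, and gives
\be\label{DS}
\Delta_{\Psi\in \mathrm S}=\Delta_{\Psi\in \mathrm n}+\frac1{2N}\sum_{r,s}C_{rs\Psi}^2\,B(\Delta_\Psi;\Delta_r,\Delta_s)+\cO(N^{-2}).
\ee

If $\Psi=O_q$ is constrained, the singlet is the multiplier $\lambda_q$. The one loop effective action is $-NW+\frac12\mathrm{Tr}\log W''$. Its second derivative is
\be
-N\Big[G_q+\tfrac12W^{(4)}\mathcal P+\tfrac N2W^{(3)}\mathcal P\,\mathcal P\,W^{(3)}\Big],
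\ee
where $W^{(k)}$ is the connected $k$ point function of one copy. The two corrections in the bracket are \eqref{onevertex} and \eqref{Pi} for $\Psi=O_q$. The bracket therefore scales with the dimension on the right of \eqref{DS}, and its inverse scales with $D$ minus that dimension:
\be\label{Dlambda}
\Delta_{\lambda_q}=D-\Delta_{O_q\in \mathrm n}-\frac1{2N}\sum_{r,s}C_{rsq}^2\,B(\Delta_q;\Delta_r,\Delta_s)+\cO(N^{-2}).
\ee

\paragraph{The T$'$-channel.}
Consider $\sum \tau_{\alpha\beta}\Psi_\alpha(x_1)\Psi_\beta(x_2)$, where $\tau$ is symmetric with vanishing diagonal and vanishing row sums. Take its correlator with the same operator at $x_3,x_4$. The conditions on $\tau$ remove every term except $\overline{\langle\Psi(x_1)\Psi(x_3)\rangle^c_\lambda\langle\Psi(x_2)\Psi(x_4)\rangle^c_\lambda}$ and its image under $3\leftrightarrow4$. The product of the two averages gives the dimension $2\Delta_{\Psi\in\mathrm n}$. At order $1/N$ their covariance is the exchange of one line,
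\be
-\frac1N\sum_r\int\langle\Psi(x_1)\Psi(x_3)O_r(y)\rangle_0\,G_r^{-1}(y-y')\,\langle O_r(y')\Psi(x_2)\Psi(x_4)\rangle_0 .
\ee
Do the $y'$ integral with \eqref{amputate}, and send $x_1,x_2\to0$ and $x_3,x_4\to\infty$. The relative correction becomes $-N^{-1}\sum_rC_{\Psi\Psi r}^2\,\pi^{-\mu}a(\Delta_r/2)^2a(\Delta_r)^{-1}\int d^Dy/|y|^D$. Hence
\be\label{DT}
\Delta_{\Psi^2\in \mathrm T'}=2\Delta_{\Psi\in\mathrm n}+\frac1N\sum_rC_{\Psi\Psi r}^2E(\Delta_r)+\cO(N^{-2}).
\ee

Specialising \eqref{Dn}, \eqref{DS}, \eqref{Dlambda} and \eqref{DT} to the Ising model gives all rows of Table \ref{tab:main} except the first quartic singlet. That operator is the square of the quadratic singlet. The $1/N$ deviation of its dimension from $2\Delta_S$ is fixed by the tree diagrams for the four point function of the quadratic singlet. By $Z_2$ symmetry, a tree whose external operators are all even contains no $\lambda$ line. At $P_2$ the trees are therefore those of the decoupled Ising models, where the deviation is zero. At $P_1$ they are those of the cubic point. This completes the table.

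\subsection{Potts Model $\rightarrow$ constrained Lee-Yang singularities}

In the variables $\varphi_\alpha$, the model \eqref{potts} reads
\be
\mathcal L=\sum_\alpha\Big[\frac12(\partial\varphi_\alpha)^2+\frac g6\varphi_\alpha^3-\lambda\varphi_\alpha\Big].
\ee
The counting of clusters applies as before, and shows that $g$ tends to the Lee-Yang coupling to all orders in $\epsilon$. The fixed point is \eqref{Z} with one constrained operator, the Lee-Yang field. Call its dimension $\Delta_{\rm LY}$ and its three point coefficient $C_{\rm LY}$. By the equation of motion, $\lambda$ is the singlet $\phi^2$. The correction to $\Delta_\phi$ is given by \eqref{Dn}, and up to $\cO(N^{-2})$
\be\label{LY}
\Delta_S=D-\Delta_\phi-\frac{C_{\rm LY}^2}{2N}B(\Delta_{\rm LY};\Delta_{\rm LY},\Delta_{\rm LY}),\qquad
\Delta_{T'}=2\Delta_\phi+\frac{C_{\rm LY}^2}{N}E(\Delta_{\rm LY}).
\ee

\section{CFTs with $S_N\otimes Z_2$ symmetry at fixed dimension}\label{sec:fixedD}

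\subsection{The fixed point $P_2$ from the long-range Ising model}\label{sec:LRI}

Behan, Rastelli, Rychkov and Zan \cite{BRRZ} describe the long-range Ising model (LRI) near its short-range crossover as follows. The Ising CFT is coupled by $g\int\sigma\chi$ to a generalized free field $\chi$ of dimension $D-\Delta_\sigma-\delta$. With a cutoff $\Lambda$, integrating out $\chi$ inserts the weight
\be\label{LRI}
\exp\frac12\int d^Dx\,d^Dy\;\frac{g^2\Lambda^{2\delta}\,\sigma(x)\sigma(y)}{|x-y|^{2(D-\Delta_\sigma-\delta)}}
\ee
into Ising correlators. The beta function is $-\delta g+\beta_3g^3+\ldots$. At its zero, $\sigma$ has dimension exactly $\Delta_\sigma+\delta$, and a scalar $\Psi$ has anomalous dimension $I(\Psi,\sigma)g^2+\cO(g^4)$. In particular $\beta_3=I(\sigma,\sigma)$.

We claim that at $P_2$, for any product $X$ of operators from a single copy,
\be\label{equiv}
\langle X\rangle_{P_2}=\langle X\rangle_{\rm LRI}+\cO(N^{-3}),\qquad \delta=\Delta_\phi(N)-\Delta_\sigma ,
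\ee
up to the normalisation of the operators. The right hand side is evaluated at the LRI fixed point. As in section \ref{sec:largeN}, we assume $\Delta_\ve<D/2$.

To show this we single out one copy, as in the cavity method for spin glasses \cite{MPV}. From \eqref{Z},
\be
\langle X\rangle_{P_2}=\frac{\int\mathcal D\lambda\;e^{(N-1)W}\langle Xe^{\int\lambda\sigma}\rangle_0}{\int\mathcal D\lambda\;e^{(N-1)W}\langle e^{\int\lambda\sigma}\rangle_0}=\frac{\langle Xe^{K[\sigma]}\rangle_0}{\langle e^{K[\sigma]}\rangle_0}.
\ee
Here $K$ generates the connected correlators $K_k$ of $\lambda$ in the theory with $N-1$ copies. The odd ones vanish by $Z_2$ symmetry, and $K_k=\cO(N^{1-k})$. Up to $\cO(N^{-3})$, only $K_2$ remains.

The logarithm in $K_2$ at order $N^{-2}$ was computed in \eqref{Dlambda}, where now $C_{\sigma\sigma\sigma}=0$. For $\Lambda|x|\gg1$,
\be\label{K2}
K_2(x)=\frac{g^2}{|x|^{2(D-\Delta_\sigma)}}\Big(1+\frac{2\gamma_\sigma}{N}\log\Lambda|x|\Big)+\cO(N^{-3}),\qquad g^2=\frac{A(\Delta_\sigma)}{N}+\cO(N^{-2}).
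\ee
The form of $K_2$ at the cutoff scale, and the $N^{-2}$ term of $g^2$, depend on the regulator, and we do not need them. Equation \eqref{K2} agrees with the kernel in \eqref{LRI} up to $\cO(N^{-3})$ for \emph{every} $\delta=\gamma_\sigma/N+\cO(N^{-2})$. Choose $\delta$ so that $g$ is exactly the LRI fixed point coupling for this regulator. This choice is allowed, because it gives
\be
\delta=\beta_3g^2+\cO(g^4)=\frac{A(\Delta_\sigma)I(\sigma,\sigma)}{N}+\cO(N^{-2})=\frac{\gamma_\sigma}{N}+\cO(N^{-2}).
\ee
So the correlators agree up to $\cO(N^{-3})$. Taking $X=\sigma\sigma$ then shows that $\Delta_\phi=\Delta_\sigma+\delta+\cO(N^{-3})$, which establishes \eqref{equiv}.

Now take $X=\ve\ve$. The operator $\ve_\alpha$ has a component in n and a component in S, so
\be
\langle\ve_\alpha(x)\ve_\alpha(0)\rangle=\Big(1-\frac1N\Big)\frac{c_n}{|x|^{2\Delta_n}}+\frac1N\frac{c_S}{|x|^{2\Delta_S}},\qquad \frac{c_S}{c_n}=1+\cO(1/N).
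\ee
Since $\Delta_S-\Delta_n=b_\ve/N+\ldots$, this is a single power law up to $\cO(N^{-3})$, with dimension $\Delta_n+b_\ve/N^2$. We conclude that
\be\label{secondorder}
\Delta_n=\Delta_\ve^{\rm LRI}(\Delta_\phi)-\frac{b_\ve}{N^2}+\cO(N^{-3}),
\ee
where $\Delta_\ve^{\rm LRI}(\Delta_\phi)$ is the dimension of the energy operator in the LRI whose spin has dimension $\Delta_\phi$. This fixes to second order the curve along which $P_2$ approaches the Ising point in the plane $(\Delta_\phi,\Delta_n)$, the plane used for the bootstrap bounds of \cite{RS}. The $1/N^2$ term is tested in Appendix \ref{app:eps}.

\subsection{Three dimensions: the $1/N$ coefficients}

In $D=3$ we use the Ising data \cite{KPSV}
\be
\Delta_\sigma=0.5181489,\quad\Delta_\ve=1.412625,\quad C_{\sigma\sigma\ve}=1.0518537,\quad C_{\ve\ve\ve}=1.532435 .
\ee
The closed formulas \eqref{defs}, \eqref{B} and \eqref{coeffs} give
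\be
A(\Delta_\sigma)=1.2906\times10^{-3},\quad b_\ve=1.204,\quad b'_\ve=0.133,\quad h=0.359,\quad t'=0.167 .
\ee
The integrals $I(\sigma,\sigma)=12.26(3)$ and $I(\ve,\sigma)=3.3(5)$ were evaluated in \cite{BRRZ}, and $\gamma'_\sigma=0.00062$ in \cite{Binder}. The resulting dimensions are collected in Table \ref{tab:3d}. At $P_1$, about $96\%$ of the correction to $\Delta_\phi$ comes from the constraint on the spins.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
&$P_2$&$P_1$\\ \hline
$\Delta_\phi$&$0.518149+0.0158/N$&$0.518149+0.0164/N$\\ \hline
$\Delta_n$&$1.412625+0.0043(7)/N$&$\Delta_n^{\rm cubic}+0.0043(7)/N$\\ \hline
$\Delta_S$&$1.412625+1.209(1)/N$&$3-\Delta_n-1.337/N$\\ \hline
$\Delta_{T'}$&$1.036298+0.0316/N$&$1.036298+0.200/N$\\ \hline
$\Delta_\lambda$&$2.481851-0.0158/N$&$2.481851-0.375/N$\\ \hline
\end{tabular}
\caption{Scaling dimensions in $D=3$, up to $\cO(1/N^2)$.}
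\label{tab:3d}
\end{table}

\subsection{Two dimensions: annihilation of $P_1$ and $P_2$}\label{sec:2d}

In $D=2$ we have $\Delta_\sigma=1/8$, $\Delta_\ve=1$ and $C_{\sigma\sigma\ve}=1/2$ \cite{BPZ}. The factor $a(D-\Delta_\ve)$ in $b_\ve$ is then infinite. The reason is that the square of $\cE=N^{-1/2}\sum_\alpha\ve_\alpha$ has become marginal, so it has to be kept as a coupling. We therefore study the theory with $\{O_r\}=\{\sigma\}$, perturbed by
\be
\delta S=\frac f{4\pi}\int d^2x\;\cE^2 .
\ee
At $N=\infty$, the only nontrivial $Z_2$ even scalar singlets of dimension at most two are $\cE$ and $\cE^2$. After the coupling of $\cE$ is tuned, one beta function remains. It is a power series in $f$ and $1/N$, and we need its two leading terms.

At $N=\infty$, $\cE$ is a generalized free field, and $\cE^2(x)\cE^2(0)\supset4\cE^2(0)/|x|^2$. Lowering the cutoff from $\Lambda$ to $M$ changes $f$ by $-f^2\log(\Lambda/M)$. So $\beta_f=f^2$, and first order perturbation theory gives $\Delta_S=1+f$. In a suitable scheme both expressions are exact at $N=\infty$ \cite{DKR}.

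At $f=0$ and order $1/N$, we need the diagrams that generate $\ve_\alpha\ve_\beta$ with a coefficient of order $N^{-2}$. Since $\ve$ is even, each of the two copies must emit an even number of $\lambda$ lines. The only such diagram has two lines running from $\alpha$ to $\beta$. It contributes
\be
-\delta S=\frac14\sum_{\alpha\neq\beta}\int\sigma_\alpha(y_1)\sigma_\alpha(y_2)\,\mathcal P(y_{13})\,\mathcal P(y_{24})\,\sigma_\beta(y_3)\sigma_\beta(y_4).
\ee
In both copies we use the OPE $\sigma(y)\sigma(0)\supset F(y)\,\ve(0)$, with $F(y)=\frac12|y|^{3/4}$. In momentum space $\mathcal P=-1/(N\tilde G_\sigma)$, and \eqref{FT} gives
\be
\frac{\tilde F(p)}{\tilde G_\sigma(p)}=\frac{r}{|p|},\qquad r=\frac{a(-3/8)}{a(1/8)} .
\ee
To leading order in $1/N$ we find
\be
-\delta S=\frac1{4N}\int_{M<|p|<\Lambda}\frac{d^2p}{(2\pi)^2}\frac{r^2}{p^2}\int d^2x\,\cE^2=\frac{r^2}{8\pi N}\log\frac\Lambda M\int d^2x\,\cE^2 .
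\ee
This changes $f$ by $-(r^2/2N)\log(\Lambda/M)$, with the same sign as the $f^2$ term. Therefore
\be\label{beta}
\beta_f=f^2+\frac{\kappa^2}N+\cO\Big(\frac fN,\frac1{N^2}\Big),\qquad
\kappa=\frac{|r|}{\sqrt2}=\frac{9}{64\sqrt2}\,\frac{\Gamma(\frac18)\Gamma(\frac38)}{\Gamma(\frac58)\Gamma(\frac78)}=1.136\ldots
\ee
A zero that stays finite as $N\to\infty$ must have $f\to0$. For real $f$ in this region, the two positive terms dominate the remainder. So there is \emph{no real fixed point} at large $N$. The zeros are $f=\pm i\kappa/\sqrt N+\cO(1/N)$, and they describe a pair of complex CFTs in the sense of \cite{GRZ}, with
\be\label{complex}
\Delta_S=1\pm\frac{i\kappa}{\sqrt N}+\cO(1/N),\qquad \Delta_{\cE^2}=2\pm\frac{2i\kappa}{\sqrt N}+\cO(1/N).
\ee

Anomalous dimensions in the n-channel are $\cO(1/N)$ for any $f$. Their dependence on $f$ is thus at most $\cO(N^{-3/2})$, and \eqref{Dn} still applies. We have $A(1/8)=49/(64\pi^2)$. The integral $I(\sigma,\sigma)$ is given in \eqref{I2d}, and $I(\ve,\sigma)=0$ was shown in \cite{BRRZ}. Hence
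\be
\Delta_\phi=\frac18+\frac{441}{512}\,\frac{\Gamma(\frac34)^2}{\Gamma(\frac14)^2}\,\frac1N+\cO(N^{-3/2}),\qquad\Delta_n=1+\cO(N^{-3/2}).
\ee
The coefficient of $1/N$ in $\Delta_\phi$ is approximately $0.0984$.

We can also follow the annihilation, if the low lying Ising data are continuous as $D\to2$. Let $y=D/2-\Delta_\ve$ be positive and of order $N^{-1/2}$. Then $\cE^2$ has dimension $D-2y$, which adds $-2yf$ to \eqref{beta}, and $\Delta_S=\Delta_\ve+f$. At the two zeros,
\be\label{merge}
\Delta_S=\frac D2\pm\sqrt{y^2-\frac{\kappa^2}N}+\cO(1/N).
\ee
For $Ny^2\gg1$ the upper sign gives $P_1$ and the lower sign gives $P_2$. They merge at
\be
N_c\simeq\frac{\kappa^2}{(D/2-\Delta_\ve)^2},\qquad \kappa^2=1.29\ldots
\ee
A window of $N$ without real hypertetrahedral fixed points is known from the $\epsilon$-expansion, and there is bootstrap evidence for it in $D=3$ \cite{OS,Stergiou}. We see that the value of $N$ above which the fixed points are real diverges as $D\to2$.

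Equation \eqref{merge} provides a second determination of $\kappa$. Expanding the lower branch in $1/N$ requires $b_\ve\to\kappa^2/(2y)$ as $y\to0$. In \eqref{B} we have $a(D-\Delta_\ve)\to-1/y$ and $a(1/2)=1$, so $b_\ve\to r^2/(4y)$. The two expressions agree.

\section{Discussion}

We have identified $P_1$, $P_2$ and the Potts fixed point with constrained copies of a single CFT, and computed their spectrum at order $1/N$. Two of the results cannot be seen in the strict limit. One is the equivalence \eqref{equiv} with the long-range Ising model. The other is the absence of real fixed points in two dimensions. There a flow starting at $f>0$ needs a renormalization group time of about $\pi\sqrt N/\kappa$ to pass between the complex zeros. This suggests a very weak first order transition.

Rong and Su asked whether the Ising model can be replaced by a CFT with another symmetry group $G$. The construction \eqref{Z} does so. Take the $O_r$ to be the components of an order parameter of $G$, so that the constraint preserves $S_N\otimes G$. If there is no marginal singlet, one obtains a fixed point order by order in $1/N$, and section \ref{sec:spectrum} applies directly to its $G$ invariant scalars $\Psi$.

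We have not determined how small $N$ can be in $D=3$. There $y=0.087$, and in the singlet sector the correction should be compared with $y$, which gives the parameter $b_\ve/(yN)\approx14/N$. Using \eqref{merge} with $\kappa^2$ replaced by $2yb_\ve$ would give $N_c\approx28$. This is only an estimate, because $y$ is not parametrically small. It does suggest caution in identifying the kinks of \cite{RS} at $N=6$ and $N=10$ with $P_1$. A mixed correlator bootstrap at $N$ of order $100$ could test Table \ref{tab:3d}.

\appendix

\section{Conformal integrals}

\subsection{The diagram with two vertices}\label{app:bubble}

We use the standard formulas, defined by analytic continuation,
\be\label{FT}
\int d^Dx\,\frac{e^{ipx}}{|x|^{2\Delta}}=\pi^\mu2^{D-2\Delta}a(\Delta)\,|p|^{2\Delta-D},
\ee
\be\label{chain}
\int\frac{d^Dy}{|x-y|^{2\alpha}|y|^{2\beta}}=\pi^\mu a(\alpha)a(\beta)a(D-\alpha-\beta)\,|x|^{D-2\alpha-2\beta}.
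\ee
Let $[\Delta_1,\Delta_2,\Delta_3]$ be the conformal three point structure with unit coefficient. Sending the third point to infinity and applying \eqref{chain}, we get
\be\label{amputate}
G_1^{-1}*[\Delta_1,\Delta_2,\Delta_3]=\frac{a\big(\frac{\Delta_1+\Delta_{23}}2\big)\,a\big(\frac{\Delta_1-\Delta_{23}}2\big)}{\pi^\mu\,a(\Delta_1)}\;[D-\Delta_1,\Delta_2,\Delta_3].
\ee
Apply this to both internal legs of the second three point function in \eqref{Pi}. Write $\Delta_1,\Delta_2,\Delta$ for $\Delta_r,\Delta_s,\Delta_\Psi$. Two factors cancel by $a(x)a(\mu-x)=1$, and the result is $C_{rs\Psi}R\,[D-\Delta_1,D-\Delta_2,\Delta]$, with
\be
R=\frac{a\big(\frac{\Delta_1+\Delta_2-\Delta}2\big)\,a\big(\frac{\Delta_1+\Delta_2+\Delta-D}2\big)}{\pi^D\,a(\Delta_1)\,a(\Delta_2)} .
\ee
The first three point function is $C_{rs\Psi}|y_{12}|^{\Delta-\Delta_1-\Delta_2}$. By \eqref{chain}, the remaining integral is
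\be
\int\frac{d^Dy_1\,d^Dy_2}{|y_{12}|^{2(D-\Delta)}|y_1|^{\Delta-\Delta_{12}}|y_2|^{\Delta+\Delta_{12}}}
=\pi^\mu a(D-\Delta)\,a\big(\tfrac{\Delta+\Delta_{12}}2\big)a\big(\tfrac{\Delta-\Delta_{12}}2\big)\,S_D\!\int\frac{d|y_1|}{|y_1|}.
\ee
Multiplying by $R$ gives $-B(\Delta;\Delta_1,\Delta_2)\int d|y_1|/|y_1|$, and \eqref{DS} follows.

\subsection{The four spin integral in two dimensions}

This integral was computed numerically in \cite{BRRZ}. Closed forms for two dimensional long-range coefficients, containing the same ratio of Gamma functions, appear in \cite{Zheng}. We claim no priority for its value, and evaluate it here for completeness. The Ising four point function \cite{BPZ} gives
\be
-\frac{I(\sigma,\sigma)}\pi=\int d^2w\,\frac{|1+\sqrt w|+|1-\sqrt w|}{2|w|^{1/4}|1-w|^4}
=2\int\frac{d^2z\;|z|^{3/2}}{|1-z|^4|1+z|^3}=\frac1{32}\int\frac{d^2x}{|x|^3|1-x|^{5/2}} .
\ee
We substituted $w=z^2$, and then used the two to one map $x=-(1-z)^2/(4z)$, for which $d^2x=|x(1-x)|\,d^2z/|z|^2$. These maps deform the cutoff circle around $w=1$ holomorphically, which leaves the finite part unchanged. Indeed, the integral of $|1-w|^{-4}$ is an area in the variable $1/(1-w)$, and by the area theorem its expansion in the cutoff has no constant term. For the weaker singularities, the constant term vanishes on angular integration. Now \eqref{chain} gives
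\be\label{I2d}
I(\sigma,\sigma)=-\frac{\pi^2}{32}\,a(\tfrac32)\,a(\tfrac54)\,a(-\tfrac34)=\frac{9\pi^2}8\frac{\Gamma(\frac34)^2}{\Gamma(\frac14)^2}=1.268404\ldots ,
\ee
in agreement with the value $1.2684040(5)$ of \cite{BRRZ}.

\section{Comparison with the $\epsilon$-expansion}\label{app:eps}

In $D=4-\epsilon$ the Ising data are \cite{Henriksson}
\begin{gather}
\Delta_\sigma=1-\frac\epsilon2+\frac{\epsilon^2}{108},\qquad\Delta_\ve=2-\frac{2\epsilon}3+\frac{19\epsilon^2}{162},\qquad \Delta_{\ve'}=D+\epsilon,\nonumber\\
C^2_{\sigma\sigma\ve}=2-\frac{2\epsilon}3,\qquad C^2_{\ve\ve\ve}=8-8\epsilon,\qquad C^2_{\sigma\sigma\ve'}=\frac{\epsilon^2}{54},
\end{gather}
each up to higher orders. Put $x_1=\Delta_\ve-\mu$, $x_2=\Delta_\sigma-\Delta_\ve/2$ and $x_3=x_1+x_2$, all of order $\epsilon$. Up to $\cO(\epsilon^3)$,
\begin{gather}
B(\Delta_\ve;\Delta_\sigma,\Delta_\sigma)=-\frac{2x_2x_3}{x_1}(1-2x_2),\nonumber\\
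B(\Delta_\ve;\Delta_\ve,\Delta_\ve)=-2x_1(1+3x_1),\qquad E(\Delta_\ve)=-2x_1(1+x_1).
\end{gather}
To the same order, \eqref{coeffs} becomes
\be\label{beps}
b_\ve=\frac23\epsilon+\frac{43}{81}\epsilon^2,\qquad b'_\ve=\frac43\epsilon-\frac{238}{81}\epsilon^2,\qquad t'=\frac23\epsilon-\frac{65}{81}\epsilon^2,\qquad b_{\ve'}=\frac2{27}\epsilon^2 .
\ee

Next we need $\gamma_\Psi$ for $\Psi\sim\sigma^k$. Write $\Delta_\sigma=\mu-1+\eta/2$, so that $A(\Delta_\sigma)\simeq\eta/\pi^4$. Compare the integrand of \eqref{I} with that of a generalized free field of dimension $\Delta_\sigma$, whose integral vanishes. The two integrands have the same limit as $\epsilon\to0$. The integrals then differ only through terms $c\,|w-\hat e|^{\Delta'-2D}$ in the spherical average with $\Delta'\to D$, each of which contributes $S_Dc/(\Delta'-D)$. There are three such terms:
\begin{itemize}
\item The generalized free correlator contains $k|w|^{-2\Delta_\sigma}$. This gives $c=k\eta/4$ and $\Delta'-D=\eta$.
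\item In the Ising model, the equation of motion $\Box\sigma=\frac29\epsilon\,\sigma^3$ gives $\sigma(x)\sigma(0)\supset\frac1{36}\epsilon\,x^2\sigma^4$. This gives $c=\epsilon k(k-1)/6$ and $\Delta'-D=\epsilon$.
\item The level two descendant of $\ve$ has $c\propto(\Delta_\ve+2-D)^2$, so it drops out in the limit.
\end{itemize}
Thus $I(\sigma^k,\sigma)\to2\pi^4\big[k/4-k(k-1)/6\big]$, and
\be\label{gammaeps}
\gamma_\sigma=\frac{\epsilon^2}{108},\qquad\gamma_\ve=\frac{\epsilon^2}{162},\qquad\gamma_{\ve'}=-\frac{\epsilon^2}{27}.
\ee

Table \ref{tab:check} lists the $1/N$ terms of the two loop dimensions given in Appendix A.1 of \cite{RS}. Every entry agrees with \eqref{beps} and \eqref{gammaeps}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|l|}
\hline
&Quantity&$1/N$ term from \cite{RS}&Table \ref{tab:main}\\ \hline
$P_2$&$\Delta_\phi$&$\epsilon^2/108$&$\gamma_\sigma$\\ \hline
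$P_2$&$\Delta_n$&$\epsilon^2/162$&$\gamma_\ve$\\ \hline
$P_2$&$\Delta_S-\Delta_n$&$2\epsilon/3+43\epsilon^2/81$&$b_\ve$\\ \hline
$P_2$&$\Delta_{T'}-2\Delta_\phi$&$0$&$0$\\ \hline
$P_2$&$\Delta_{\phi^4,\rm 1st}-2\Delta_S$&$0$&$0$\\ \hline
$P_2$&$\Delta_{\phi^4,\rm 2nd}$&$\epsilon^2/27$&$\gamma_{\ve'}+b_{\ve'}$\\ \hline
$P_1$&$D-\Delta_S-\Delta_n$&$2\epsilon-65\epsilon^2/27$&$b_\ve+b'_\ve$\\ \hline
$P_1$&$\Delta_{T'}-2\Delta_\phi$&$2\epsilon/3-65\epsilon^2/81$&$t'$\\ \hline
\end{tabular}
\caption{Comparison with the two loop $\epsilon$-expansion.}
\label{tab:check}
\end{table}

To test \eqref{secondorder}, we expand the two loop results for $P_2$ one order further:
\be
\Delta_\phi-\Delta_\sigma=\frac{\epsilon^2}{108\,n}+\cO(n^{-3}),\qquad
\Delta_n-\Delta_\ve=\frac{\epsilon^2}{162\,n}-\frac1{n^2}\Big(\frac23\epsilon+\frac{43}{81}\epsilon^2\Big)+\cO(n^{-3}).
\ee
Since $\delta=\cO(\epsilon^2)$, we need the dependence of $\Delta_\ve^{\rm LRI}$ on $\delta$ only at one loop. There $\Delta_\ve^{\rm LRI}=2\Delta_\phi+\frac13(D-4\Delta_\phi)$ \cite{FMN}, so $\Delta^{\rm LRI}_\ve-\Delta_\ve=\frac23\delta$. This accounts for the first term of $\Delta_n-\Delta_\ve$. The second term is $-b_\ve/N^2$, as predicted.

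Finally, in $D=6-2\epsilon$ we have $\Delta_{\rm LY}=2-10\epsilon/9$. The equation of motion gives $C_{\rm LY}^2=12(\Delta_{\rm LY}-\mu+1)=-4\epsilon/3$, and \eqref{B} gives $B\to2$. Equation \eqref{LY} then predicts $\Delta_\phi+\Delta_S-D=4\epsilon/(3N)$. This matches the one loop result $4\epsilon/(3n-7)$ that follows from Appendix A.2 of \cite{RS}.

\end{document}
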